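# Effective toughness of a random interface: a logarithmic law and explicit bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The depinning threshold of a crack front in a random toughness landscape is studied without any closure or perturbative approximation. Consider Gaussian disorder of amplitude $\sigma$ whose correlation function has range $\xi$ and a cusp at the origin. The toughening of a long front is proved to be $(\sigma^2/\xi)[(4/\pi)\ln(\xi/\sigma)+O(1)]$ at weak disorder. A closed formula bounds it from above at every disorder strength and is asymptotically exact at both weak and strong disorder. For general landscapes, explicit two-sided bounds are given in terms of a one-site problem. The self-consistent scheme is thereby justified in both limits, provided its size-dependent stiffness is replaced by an intrinsic one.

*Introduction –* Heterogeneities bend a crack front, and the bending redistributes the stress intensity factor along it [1]. The front then rests preferentially on tough regions, so the macroscopic toughness exceeds the mean local one. Roux, Vandembroucq and Hild [2] estimated this excess by tying one strip of the landscape to an effective medium through a stiffness $S\propto1/\ln L_z$, where $L_z$ is the front length. Patinet, Vandembroucq and Roux [3] found that this self-consistent scheme reproduces their simulations with no adjustable parameter. Its error is not controlled, however, and for Gaussian disorder its prediction diverges with $L_z$.

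Later work addressed the infinite front. Démery, Rosso and Ponson [4] obtained a weak-disorder toughening proportional to $\sigma^2/\xi$ from simulations and Larkin's argument [5]; see also [6]. Démery, Lecomte and Rosso [7] computed the prefactor perturbatively. Their expression diverges when the correlation function has a cusp, and they left this case open. It includes the exponentially correlated Gaussian landscape of [3].

For a cusp, one-loop field theory gives the slope of the correlator times the elastic Green function [8]. That product also diverges for a crack front unless a cutoff is supplied. On the rigorous side, pinning of a long-range line by obstacles is proved in [9], and counts of equilibria bound the threshold from above for smooth landscapes [10].

Here the Gaussian case with a cusp is settled, with the exact leading constant and a remainder of order $\sigma^2/\xi$. The proof combines a determinant inequality with an identity that expresses the toughening through the local jumps of the front.

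*Model –* As in [3], toughness is measured in units of its mean and lengths in units of the lateral correlation length. The front $h=(h_i)$ is periodic with $N=L_z$ sites and obeys

$$\partial_th_i=\big[m(w-h_i)+(\mathcal Lh)_i-1-f_i(h_i)\big]_+,\qquad (\mathcal Lh)_i=\frac1{2\pi}\sum_{n\ne0}\frac{h_{i+n}-h_i}{n^2}.$$

The loading point $w$ advances quasi-statically. The spring $m>0$ acts on each site, as in [4,7], whereas in [3] it acts on the mean position.

The toughness fluctuations $f_i$ are independent copies of a centered stationary process $f$ with continuous paths. We assume that $\sup_{[0,1]}|f|$ has all exponential moments, which is true for Gaussian and for bounded $f$.

The matrix $A=m-\mathcal L$ has eigenvalues $m+\lambda(q)$, where $q\in(2\pi/N)\mathbb Z\cap(-\pi,\pi]$ and

$$\lambda(q)=\frac{|q|}2-\frac{q^2}{4\pi}\ \ge\ \frac{|q|}4 .$$

Its off-diagonal entries are nonpositive and its row sums are positive. We call such a matrix a *stiffness*.

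For a load $s\in\mathbb R^N$, a *barrier* is a configuration satisfying $f_i(h_i)+(Ah)_i\ge s_i$ for all $i$. Since the $f_i$ grow at most logarithmically, the set of barriers is nonempty and bounded below. It is also closed and stable under componentwise minimum, so it has a least element $h(s)$. This element is nondecreasing in $s$. It satisfies the inequalities with equality, since otherwise one site could be lowered. By the no-passing rule [11], a front driven from far behind occupies $h(s)$ with $s_i=mw-1$.

Let $y_i(s)=f_i(h_i(s))$, so that $y=s-Ah$. Translating each $f_i$ by $a_i$ gives the statistical tilt symmetry [12]: as processes in $s$,

$$\big(h(s+Aa),\,y(s+Aa)\big)\overset{d}=\big(h(s)+a,\,y(s)\big).\tag{1}$$

In particular the law of $y$ does not depend on $s$. The effective toughness is the mean driving force:

$$k_{\rm eff}=\mathbb E\,m(w-h_0)=1+F,\qquad F=\mathbb E\,y_0 .$$

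We write $F_\infty$ for any limit point of $F$ as $N\to\infty$ and then $m\to0$.

For a Gaussian landscape with covariance $\sigma^2C(x/\xi)$ and $C(0)=1$, put

$$\gamma(x)=\sigma^2[1-C(x/\xi)],\qquad D=\sigma^2/\xi,\qquad \varepsilon=\sigma/\xi .$$

The Larkin length is $L_c=\varepsilon^{-2}$. We say that the landscape has a *cusp* if, for some $b>0$,

$$b\,(1-e^{-|x|/b})\le1-C(x)\le|x| .\tag{2}$$

The exponential and triangular correlations satisfy (2) with $b=1$.

*Results –* The main statement gives the weak-disorder toughening, including its dependence on size and stiffness.

**Theorem 1.** *Let $f$ be Gaussian with a cusp. Let $\varepsilon\le1$, $m\le1$ and $\ln(1+\varepsilon^2/m)\le N\varepsilon^2$. Then*

$$\Big|F-\frac{2D}{\pi}\ln\frac1{m+\varepsilon^2}\Big|\le K_bD,$$

*where $K_b$ depends only on $b$. In particular,*

$$F_\infty=\frac{\sigma^2}{\xi}\Big[\frac4\pi\ln\frac\xi\sigma+O(1)\Big].\tag{3}$$

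The size condition holds whenever $Nm\ge1$. The next two statements contain no unspecified constant.

**Theorem 2.** *Let $f$ be Gaussian with $1-C(x)\le|x|$. For every $\sigma$ and $\xi$,*

$$F_\infty\le F_+:=\inf_{\mu>0}\Big\{\frac{\xi\mu}2+\frac D\mu\int_0^\pi\frac{dq}\pi\ln\Big(1+\frac\mu{\lambda(q)}\Big)\Big\}.\tag{4}$$

*If $f$ has a cusp and $C(x)\to0$ at infinity, then $F_\infty/F_+\to1$ both as $\varepsilon\to0$ and as $\varepsilon\to\infty$. In the second limit $F_\infty\sim\sigma\sqrt{2\ln\varepsilon}$.*

**Theorem 3.** *For any landscape, Gaussian or not, set*

$$S=m+\frac\pi6,\qquad Z_S=\sup_{x\le0}\,[f(x)+Sx],\qquad \kappa=\ln S-\frac1N\ln\det A .$$

*For every $\theta>0$,*

$$-\frac{\kappa+\ln\mathbb E e^{-\theta Z_S}}\theta\le F\le\frac{\kappa+\ln\mathbb Ee^{\theta Z_S}}\theta .$$

*For $F_\infty$ these bounds hold with $S=\pi/6$ and $\kappa=2-\ln6$. If $f$ is Gaussian, they give $|F_\infty-\mathbb EZ_{\pi/6}|\le0.65\,\sigma$.*

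The quantity $\mathbb EZ_S$ is the prediction of the self-consistent scheme with stiffness $S$. Indeed, that scheme averages the toughness visited by a single site pulled by a spring $S$, which is a first-passage problem [2,13]. For such a site the events $\{y\ge s\}$, $\{h(s)\le0\}$ and $\{Z_S\ge s\}$ coincide. Since the law of $y$ does not depend on $s$, it is the law of $Z_S$.

*Interpretation: counting arrest positions –* To avoid differentiating rough paths, we first restrict $h_i$ to a grid $U_i+\eta\mathbb Z$, with independent uniform offsets $U_i\in[0,\eta)$. Let $h^\eta(s)$ be the least barrier on this grid. Put $y_i^\eta=f_i(h_i^\eta)$ and $F^\eta=\mathbb Ey_0^\eta$. Because the offsets are uniform, (1) still holds exactly.

The grid can be removed at the end. Clearly $h^\eta(s)\ge h(s)$. For $\delta>0$ and small $\eta$, rounding $h(s+\delta\mathbf 1)$ to the grid gives a barrier for the load $s$. As $\delta\downarrow0$, the configuration $h(s+\delta\mathbf 1)$ decreases to a limit that dominates $h(s)$ and, by (1), has the same law. The two therefore coincide almost surely, and $h^\eta\to h$, $y^\eta\to y$ almost surely. The moment assumption on $f$ gives $F^\eta\to F$ by dominated convergence.

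For a stiffness $B$, let $E_B(s)$ be the event that $0$ is the least barrier in $(\eta\mathbb Z)^N$ for the load $s$. For any function $\psi\ge0$, the problem with stiffness $B$ satisfies

$$\mathbb E\,\psi(y^\eta)=\frac1{\eta^N\det B}\int_{\mathbb R^N}ds\ \mathbb E\big[\psi(f(0));\,E_B(s)\big],\tag{5}$$

where $f(0)=(f_i(0))_i$. To see this, fix a load $s^0$ and sum over the possible values $a$ of $h^\eta$. Averaging over the offsets turns the sum into $\eta^{-N}\int da$. Stationarity turns the event that $a$ is the least barrier into $E_B(s^0-Ba)$. The change of variables $s=s^0-Ba$ gives (5).

Taking $\psi=1$,

$$\int ds\ \mathbb P(E_B(s))=\eta^N\det B .\tag{6}$$

This is an analogue of Dhar's count of recurrent sandpile configurations [14].

**Proof of Theorem 3.** Note that $A_{ii}\le S$. Suppose $f_i(x)+Sx\ge s_i$ for some grid point $x<0$. If $0$ is a barrier for $A$, then so is $xe_i$, where $e_i$ is the $i$th basis vector. Hence $E_A(s)$ is contained in the intersection of the $N$ independent one-site events $E_S(s_i)$.

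Apply (5) to both problems with $\psi$ bounded and continuous, and let $\eta\to0$. The law of $y$ is then at most $S^N/\det A=e^{N\kappa}$ times the law of $N$ independent copies of $Z_S$. Jensen's inequality for $\exp(\pm\theta\sum_iy_i)$ gives the two bounds. The limit of $\kappa$ follows from $\pi^{-1}\int_0^\pi\ln\lambda(q)\,dq=\ln\pi-2$.

A finite supremum $Z$ of Gaussian variables with variances at most $\sigma^2$ satisfies $\ln\mathbb Ee^{\theta(Z-\mathbb EZ)}\le\theta^2\sigma^2/2$ for all real $\theta$ [15]. Optimizing over $\theta$ gives $|F-\mathbb EZ_S|\le\sigma\sqrt{2\kappa}$, and $\sqrt{2(2-\ln6)}<0.65$. ∎

**Lemma 1.** *If $f$ is Gaussian and $\gamma(x)\le D|x|$, then for every $u\in[0,\infty)^N$,*

$$\mathbb E\,e^{u\cdot y}\le e^{\sigma^2|u|^2/2}\ \frac{\det(A+D\operatorname{diag}u)}{\det A}.\tag{7}$$

The right-hand side has the form of the one-loop generating function of Fedorenko, Le Doussal and Wiese [8]. The lemma shows that this expression is a rigorous bound at any disorder strength.

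*Proof.* Use (5) with $\psi(y)=e^{u\cdot y-\sigma^2|u|^2/2}$. By the Cameron–Martin formula, this weight replaces $f_i(x)$ by

$$\tilde f_i(x)=f_i(x)+u_i[\sigma^2-\gamma(x)].$$

Put $B=A+D\operatorname{diag}u$. For a configuration $x\le0$ we have $-\gamma(x_i)\ge Dx_i$, so

$$\tilde f_i(x_i)+(Ax)_i\ \ge\ f_i(x_i)+(Bx)_i+\sigma^2u_i ,$$

with equality at $x=0$.

Suppose $0$ is the least barrier for $(\tilde f,A,s)$. By the equality, it is a barrier for $(f,B,s-\sigma^2u)$. By the inequality, any lower barrier for the latter problem would be one for the former. So $E_B(s-\sigma^2u)$ occurs. Equations (5) and (6) give (7) on the grid, and Fatou's lemma removes the grid. ∎

Taking $u_i=\mu/D$ and using Jensen's inequality,

$$F\le\frac{\xi\mu}2+\frac D{\mu N}\sum_q\ln\Big(1+\frac\mu{m+\lambda(q)}\Big).\tag{8}$$

Since $\ln\lambda$ is integrable, (4) follows.

*Crack front dynamics –* A lower bound comes from the way the front responds to a push on one site. Fix $s$, raise the load at site $0$ by $t>0$, and set

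$$\Delta_t=h_0(s+te_0)-h_0(s).$$

By (1), $\mathbb E\Delta_t=tG_{00}$ with $G=A^{-1}$. On the grid this advance is a sum of jumps $J$.

**Lemma 2.** *If $f$ is Gaussian with a cusp, then on the grid*

$$t\,F^\eta=\mathbb E\sum_{\text{jumps of }\Delta_t}\gamma(J).\tag{9}$$

*Without the grid,*

$$F\ge\frac Dt\int_0^\infty\frac{da}b\,e^{-a/b}\ \mathbb E\min(\Delta_t,a\xi).\tag{10}$$

*Proof.* We work on the grid with the load $s+\tau e_0$. Hold site $0$ at $x$ and put the other sites at their least barrier. Let $\Phi(x)$ be the resulting value of $(Ah)_0-s_0$. This function is independent of $f_0$, and

$$h_0(\tau)=\min\{x:\ f_0(x)+\Phi(x)\ge\tau\}.$$

Let $M(x)=\max_{x'\le x}(f_0+\Phi)(x')$, attained at $X(x)$. The maximum is finite because a least barrier exists for every $\tau$. The maximizer is almost surely unique because $\gamma>0$ away from $0$. Site $0$ occupies $x$ exactly when $M(x-\eta)<\tau\le M(x)$.

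Condition on $\Phi$ and on the offsets. Gaussian integration by parts gives

$$\mathbb E[f_0(x)M(x')]=\mathbb E[\sigma^2-\gamma(x-X(x'))].$$

It is applied first to maxima over finitely many points. The limit is legitimate because a finite Gaussian supremum is square integrable. Subtracting the cases $x'=x$ and $x'=x-\eta$,

$$\mathbb E\big[f_0(x)\,(M(x)-M(x-\eta))\big]=\mathbb E\big[\gamma(x-X(x-\eta))-\gamma(x-X(x))\big].\tag{11}$$

If $x$ is never visited, then $X(x)=X(x-\eta)$ and the bracket on the right vanishes. Otherwise $X(x)=x$, and the bracket equals $\gamma(J)$ for the jump that lands on $x$.

Now consider two measures on the $(x,\tau)$ plane, both averaged over the disorder. The first is $y_0(\tau)\,d\tau$, carried by the graph of $h_0$. The second has a mass $\gamma(J)$ at the landing point of each jump. By (1), both are invariant under translation by $(tG_{00},t)$.

The strips $\{0\le\tau<t\}$ and $\{0\le x<tG_{00}\}$ are fundamental domains of this translation, so each measure gives them equal mass. For the first measure this is applied to its positive and negative parts, whose masses are finite. By (11), the two measures give the second strip the same mass. Their masses in the first strip are the two sides of (9).

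Finally, (2) says that

$$\gamma(x)\ge D\int_0^\infty\frac{da}b\,e^{-a/b}\min(x,a\xi)\qquad(x\ge0).$$

The right-hand side is bounded, continuous and subadditive. Inserting it in (9) and letting $\eta\to0$ gives (10). ∎

Equation (10) shows that $F>0$ for every size and every disorder strength. A Gaussian landscape with a cusp therefore has no regime in which the effective toughness equals the mean.

*Scaling analysis –* We now prove Theorem 1. Jumps larger than $\xi$ count only as $\xi$ in (10). The task is to show that this truncation preserves the part of the response carried by wavelengths below $L_c$.

For $\mu\ge\varepsilon^2$ set

$$\nu=m+\mu,\qquad G_\mu=(A+\mu)^{-1},\qquad g(\mu)=(G_\mu)_{00}.$$

The matrix $G_\mu$ has nonnegative entries and row sums $1/\nu$. By concavity of the logarithm, the size condition extends to $\ln(1+\mu/m)\le N\mu$. Since $\ln(1+\mu/m)\ge\mu/\nu$, it implies $N\nu\ge1$.

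Treat the mode $q=0$ separately and compare the remaining sums over $q$ with integrals. This gives

$$g(\mu)=\frac2\pi\ln\Big(1+\frac1\nu\Big)+O(1),\qquad -g'(\mu)=\sum_j(G_\mu)_{0j}^2\le\frac1{N\nu^2}+\frac4{\pi\nu}\le\frac3\nu,\tag{12}$$

$$\frac1N\ln\frac{\det(A+\mu)}{\det A}-\mu g(\mu)\le\frac1N\ln\Big(1+\frac\mu m\Big)+\frac{4\mu}\pi\le3\mu .$$

The first estimate uses $0\le(\nu+\lambda)^{-1}-(\nu+|q|/2)^{-1}\le2/\pi$. The last uses the fact that $\ln(1+1/a)-1/(1+a)$ is decreasing, with integral $1$ over $(0,\infty)$.

The function $\ln\det$ is concave on positive definite matrices. Bounding it in (7) by its tangent at $A+\mu$ gives, for all $u\ge0$,

$$\ln\mathbb E\exp\big[u\cdot(y-Dg(\mu)\mathbf 1)\big]\le\tfrac12\sigma^2|u|^2+3N\mu .\tag{13}$$

The choice $\mu=\varepsilon^2$, $u_i=1/\xi$ yields

$$F\le D\,[g(\varepsilon^2)+7/2].\tag{14}$$

In view of (12), it remains to bound the deficit

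$$d=\big(g(\varepsilon^2)-F/D\big)_+ .$$

We first control the roughness of the front in terms of $d$. Let $v_\mu=[G_\mu(y-F\mathbf 1)]_0$. Up to a sign and an additive constant, this is the deviation of $h_0$ from the weighted average $\mu(G_\mu h)_0$.

**Lemma 3.** *If $\varepsilon^2(1+d)^2\le\mu\le1$, then $\mathbb E|v_\mu|\le14\,\sigma/\sqrt\mu$.*

*Proof.* Put $z=G_\mu(y-Dg(\mu)\mathbf 1)$ and $\alpha=\sqrt\mu/\sigma$. Form a random set $\Omega$ by keeping each site with probability $\mu$, independently of everything else.

For $T\subset\Omega$ let $u_T=\alpha\sum_{j\in T}G_\mu e_j$. Then $0\le u_T\le u_\Omega$, and

$$\alpha\sum_{j\in\Omega}(z_j)_+=\max_{T\subset\Omega}\ u_T\cdot(y-Dg(\mu)\mathbf 1).$$

Bound the exponential of the maximum by the sum over the $2^{|\Omega|}$ subsets, and apply (13) and Jensen's inequality:

$$\alpha\,\mathbb E\Big[\sum_{j\in\Omega}(z_j)_+\,\Big|\,\Omega\Big]\le|\Omega|\ln2+\tfrac12\sigma^2|u_\Omega|^2+3N\mu .$$

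By (12), $\mathbb E|u_\Omega|^2\le\alpha^2N(\mu^2/\nu^2+3\mu/\nu)\le4\alpha^2N$. Averaging over $\Omega$ gives $\mathbb E(z_0)_+\le6\sigma/\sqrt\mu$.

Since $g$ is decreasing,

$$v_\mu=z_0+\frac{Dg(\mu)-F}{\nu}\le z_0+\frac{Dd}\mu\le z_0+\frac\sigma{\sqrt\mu}.$$

As $v_\mu$ is centered, $\mathbb E|v_\mu|=2\,\mathbb E(v_\mu)_+\le14\sigma/\sqrt\mu$. ∎

A front that is flat at short distances must respond elastically there. The next lemma makes this quantitative.

**Lemma 4.** *For every $a>0$,*

$$\liminf_{t\downarrow0}\frac{\mathbb E\min(\Delta_t,a\xi)}t\ge g(\varepsilon^2)-6\ln(1+d)-6\ln\Big(1+\frac{112}a\Big)-35 .$$

*Proof.* Set $\mu_0=\varepsilon^2(1+d)^2(1+112/a)^2$ and $\mu_k=16^k\mu_0$. By (12), the right-hand side is at most $g(\mu_0)-35$, so it suffices to obtain that value as a lower bound. This is trivial if $\mu_0>1$, because $g(\mu)\le1/\mu$. Otherwise let $n$ be the largest index with $\mu_n\le1$.

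For $0\le k\le n$ define

$$r_k(t)=t\,g(\mu_k)-v_{\mu_k}(s+te_0).$$

Write $\mathbf g=(g(\mu_k))_k$ and $\delta h=h(s+te_0)-h(s)\ge0$. The vector $r(t)$ has two properties. First, by (1),

$$r(t)\overset d=r(0)+t\mathbf g.\tag{15}$$

Second, using $Ah=s+te_0-y$ and $G_\mu A=1-\mu G_\mu$,

$$r_k(t)-r_k(0)=\Delta_t-\mu_k(G_{\mu_k}\delta h)_0\le\Delta_t .\tag{16}$$

We combine the $r_k$ into one bounded observable. Put

$$\ell=\frac{a\xi}2,\qquad\omega_k=2^{-k-2}\ell,\qquad\beta_k=\sum_{j<k}(\omega_j+\omega_{j+1}).$$

Let $\phi_0=r_0$. For $k\ge1$, let $\phi_k$ be the projection of $\phi_{k-1}$ onto $[r_k-\beta_k,\,r_k+\beta_k]$. Finally, let $\phi$ be the projection of $\phi_n$ onto $[-\ell,\ell]$.

Each $\phi_k$ is a nondecreasing function of $r_0,\dots,r_k$, and it increases by $c$ when all of them do. Hence (16) gives $\phi(r(t))-\phi(r(0))\le\min(\Delta_t,a\xi)$. By (15),

$$\mathbb E\min(\Delta_t,a\xi)\ge\mathbb E\big[\phi(r(0)+t\mathbf g)-\phi(r(0))\big].\tag{17}$$

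The bracket is nonnegative.

Let $k^*\in\{0,\dots,n+1\}$ be the smallest index such that $|r_j(0)|<\omega_j$ for all $k^*\le j\le n$. Lemma 3 and Markov's inequality give

$$\mathbb P(|r_k(0)|\ge\omega_k)\le\frac{112\,\varepsilon}{a\sqrt{\mu_0}}\,2^{-k}\le2^{-k}.$$

Therefore $\mathbb Ek^*\le\sum_k(k+1)2^{-k}=4$.

Suppose $k^*\le n$ and consider $r$ near $r(0)$. For $k^*\le j<n$,

$$|\phi_j-r_{j+1}|<\beta_j+\omega_j+\omega_{j+1}=\beta_{j+1},$$

and also $|\phi_n|<\beta_n+\omega_n\le\ell$. No projection after step $k^*$ is active, so $\phi=\phi_{k^*}$ there. Since $g(\mu_j)\ge g(\mu_{k^*})$ for $j\le k^*$, the bracket in (17) is at least $t\,g(\mu_{k^*})$ for small $t$.

If $k^*=n+1$, then $g(\mu_{k^*})<1$. In both cases the bracket is at least $t\,[g(\mu_{k^*})-1]$ for small $t$. By (12), $g(\mu_{k^*})\ge g(\mu_0)-3k^*\ln16$. Fatou's lemma now gives the lower bound $g(\mu_0)-12\ln16-1\ge g(\mu_0)-35$. ∎

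**Proof of Theorem 1.** Insert Lemma 4 into (10), using Fatou's lemma in the variable $a$. This gives

$$d\le6\ln(1+d)+35+6\int_0^\infty\frac{da}b\,e^{-a/b}\ln\Big(1+\frac{112}a\Big).$$

The integral is finite, so $d$ is bounded by a constant depending only on $b$. Together with (14) and (12), this proves the theorem. ∎

*From weak to strong pinning –* We first complete Theorem 2. For $\varepsilon\to0$, the choice $\mu=\varepsilon^2$ in (4) gives $F_+\le D[(4/\pi)\ln(1/\varepsilon)+O(1)]$. By (3), $0\le F_+-F_\infty=O(D)$, so the ratio tends to $1$.

For $\varepsilon\to\infty$, the choice $\mu=\varepsilon\sqrt{2\ln\varepsilon}$ gives $F_+\le(1+o(1))\,\sigma\sqrt{2\ln\varepsilon}$. Conversely, Theorem 3 gives

$$F_\infty\ge\mathbb E\sup_{[-\sigma,0]}f-\Big(\frac\pi6+0.65\Big)\sigma .$$

For fixed $\delta>0$, this interval contains of order $\varepsilon$ points whose mutual correlations are at most $\delta$. Slepian's comparison with equicorrelated variables [15] bounds the expected supremum below by $(1-o(1))\,\sigma\sqrt{2(1-\delta)\ln\varepsilon}$. Letting $\delta\to0$ finishes the proof. ∎

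These results determine the range of validity of the self-consistent scheme. For a Gaussian landscape with a cusp, its prediction satisfies $\mathbb EZ_S\sim D/S$ as $\varepsilon/S\to0$. The upper bound is Lemma 1 for one site, with $u\to0$. For the lower bound, rescale $x$ by $D/S^2$ and $f-f(0)$ by $D/S$. The finite-dimensional laws converge to those of $\sqrt2\,W$, with $W$ a Brownian motion, and $\mathbb E\sup_{x\ge0}(\sqrt2\,W(x)-x)=1$.

On the other hand, Theorem 1 with $m=1/L_z$ reads

$$k_{\rm eff}-1=\frac{\sigma^2}\xi\Big[\frac2\pi\ln\min(L_z,L_c)+O(1)\Big].$$

The stiffness used in [2,3] satisfies $1/S=(2/\pi)\ln L_z+O(1)$. At weak disorder the scheme is therefore asymptotically exact for $1\ll L_z\le L_c$. For longer fronts, $L_z$ must be replaced by $L_c$. Without this replacement $\mathbb EZ_S$ tends to $\mathbb E\sup_{x\le0}f$, which is infinite when $C\to0$, whereas (4) is finite. At strong disorder, Theorems 2 and 3 show that the scheme is again asymptotically exact, now with the local stiffness $\pi/6$.

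The conclusions also hold under a constant load. The critical force of a sample of length $2H$ is

$$F_c=\max_{h\in[-H,H]^N}\ \min_i\,[f_i(h_i)-(\mathcal Lh)_i].$$

Let $N\to\infty$ with $H\ge N^3$ and $\ln H=o(N)$. Then every limit point of $\mathbb EF_c$ obeys the bounds proved for $F_\infty$. Below, a bar denotes the average over sites.

For the upper bounds take $m=1/(NH)$. If $F_c\ge s+mH$, the maximizer is a barrier for the uniform load $s$. Hence $h(s\mathbf 1)\le H$ and $\bar y\ge s-mH$. Since the law of $y$ does not depend on $s$, it follows that $\mathbb EF_c\le F+2/N$.

For the lower bounds take $m=N^{-2}$ and $h=h(0)$. From $Ah=-y$ we get $|h|_\infty\le N^2|y|_\infty$ and $|h-\bar h|_\infty\le N^{3/2}|y|_\infty$. The first inequality and a union bound give

$$\mathbb P(T\le|y|_\infty<2T)=O(N^3Te^{-T})\qquad(T\ge1).$$

When $|y|_\infty\le N$, the configuration $h$ lies in the sample and shows that $F_c\ge\bar y-N^{-1/2}|y|_\infty$. Otherwise we use $F_c\ge\min_if_i(0)$. Thus $\mathbb EF_c\ge F-o(1)$.

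In both cases $m\to0$ and $\ln(1/m)=o(N)$. The bounds of Theorem 1, Theorem 3 and (8) therefore tend to their values for $F_\infty$.

*Conclusion –* For Gaussian disorder with a cusp, the divergence of perturbation theory found in [7] is cut off at the Larkin length. The toughening exceeds the Larkin estimate $\sigma^2/\xi$ by the factor $(4/\pi)\ln(\xi/\sigma)$, and only the slope of the correlation function enters at this order. Formula (4) is a parameter-free bound for the infinite front that becomes exact at both ends of the crossover.

Three points remain open. The $O(1)$ term in (3) is not determined, and the bound obtained for it is far from optimal. The existence of the limit defining $F_\infty$ is not proved, although all its limit points obey the stated estimates. Finally, (3) concerns Gaussian fields with a true cusp. It does not cover the piecewise constant landscapes of [4], nor fields smoothed by interpolation on a fixed grid, as in the simulations of [3].
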